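# A spectral Simonovits theorem, and skeletons for spider forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be a finite family of graphs with minimum chromatic number $r+1\ge3$, whose decomposition family contains a forest of subdivided stars. We prove that every large $\mathcal F$-free graph of maximum spectral radius becomes, after deleting $O(1)$ vertices, a join of $r$ bounded-degree graphs of order $n/r+O(1)$. For linear forests we deduce the spectral analogue of Simonovits's theorem on symmetric extremal graphs, including its uniqueness statement, and show that the solution is eventually periodic. This removes one hypothesis of Zhang's spectral skeleton theorem, weakens the other, and strengthens the conclusion. We also show that the result fails for general forests, and we disprove a conjecture of Byrne.

## 1. Introduction

Throughout, $\mathcal F$ is a finite family of graphs, and
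$$\min_{F\in\mathcal F}\chi(F)=r+1\ge3,\qquad t=\max_{F\in\mathcal F}|F|,\qquad \alpha=1-1/r .$$
Let $\mathrm{EX}(n,\mathcal F)$ and $\mathrm{SPEX}(n,\mathcal F)$ be the sets of $n$-vertex $\mathcal F$-free graphs maximizing, respectively, the number of edges and the spectral radius $\rho$. The maxima are $\mathrm{ex}(n,\mathcal F)$ and $\mathrm{spex}(n,\mathcal F)$. The word **extremal** always refers to $\mathrm{SPEX}$. We write $\vee$ for the join, $T(n,r)$ for the Turán graph, $P_h$ for the $h$-vertex path, and $K_s(m)$ for the complete $s$-partite graph with parts of size $m$.

We say that $\mathcal F$ **excludes** a graph $M$ if some $F\in\mathcal F$ is a subgraph of $(M\cup\overline{K_m})\vee K_{r-1}(m)$ for some $m$. Equivalently, $M$ contains a member of the decomposition family of $\mathcal F$.

A **$c$-skeleton** of an $n$-vertex graph $G$ is a representation
$$G-S=H_1\vee\dots\vee H_r,\qquad |S|\le c,\qquad \big||H_i|-n/r\big|\le c .$$
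Two vertex sets $Q,Q'$ disjoint from $S$ are **isomorphic over $S$** if some isomorphism $G[S\cup Q]\to G[S\cup Q']$ fixes $S$ pointwise. Simonovits's class $\mathbb D(n,r,c)$ consists of the graphs with a $c$-skeleton in which, for each $i$, the components of $H_i$ have order at most $c$ and are pairwise isomorphic over $S$. These components are called *blocks*.

### Previous results

Simonovits [7] proved that if $\mathcal F$ excludes a linear forest, then for some $c$ and all large $n$ the class $\mathbb D(n,r,c)$ contains a graph of $\mathrm{EX}(n,\mathcal F)$. Moreover, uniqueness within $\mathbb D(n,r,c)$ implies uniqueness overall.

Zhang [10, Theorem 1.4] proved a partial spectral analogue. He assumes that $\mathcal F$ excludes a linear forest and also that
$$\text{some }F\in\mathcal F\text{ is a subgraph of }tK_2\vee tK_2\vee K_{r-2}(t).\tag{Z}$$
He concludes that every large extremal graph has a partition $S_1,\dots,S_r$, with $|S_i|\to\infty$, such that for $i\ge2$ all but $O(1)$ vertices $v\in S_i$ satisfy $N(v)=V(G)\setminus S_i$. The structure inside $S_1$ is left open. When $\mathcal F$ excludes a matching, he describes all the parts and proves that they are exactly balanced [10, Theorem 1.5].

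Other general results give conditions for $\mathrm{SPEX}\subseteq\mathrm{EX}$. They are due to Wang, Kang and Xue [8], Fang, Tait and Zhai [4], Byrne [1], and Fang, Goryainov, Krotov, Lin and Zhai [3]. The families covered by these results all satisfy both of Zhang's hypotheses.

### New results

A *spider* is a tree with at most one vertex of degree at least three. A *spider forest* is a disjoint union of spiders. Linear forests and star forests are examples.

**Theorem 1.** If $\mathcal F$ excludes a spider forest, there is a constant $c$ such that, for large $n$, every graph in $\mathrm{SPEX}(n,\mathcal F)$ has a $c$-skeleton in which each $H_i$ has maximum degree at most $c$.

The hypothesis is weaker than that of Simonovits's theorem. For example, it holds whenever some $F\in\mathcal F$ has a vertex $v$ with $\chi(F-v)=r$, since then a star is excluded.

**Theorem 2.** If $\mathcal F$ excludes a linear forest, there are integers $c,N$ such that the following hold for large $n$.

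(a) Every extremal graph has a $c$-skeleton in which every component of every $H_i$ has order at most $c$.

(b) For every extremal graph $G$ there is an extremal graph $G^*\in\mathbb D(n,r,c)$ with $e(G^*)=e(G)$.

(c) If $\mathbb D(n,r,c)$ contains only one extremal graph up to isomorphism, then it is the only extremal graph.

(d) Extremal graphs $G_n\in\mathbb D(n,r,c)$ can be chosen so that $G_{n+N}$ arises from $G_n$ by adding to each $H_i$ further copies of its block, with $N/r$ vertices in total. On each residue class modulo $N$, $\mathrm{spex}(n,\mathcal F)$ is an algebraic function of $n$.

By (b), the inclusion $\mathrm{SPEX}\subseteq\mathrm{EX}$ can be tested inside $\mathbb D(n,r,c)$, which contains only boundedly many graphs. Zhang's Theorem 1.4 follows from Theorem 1 in a stronger form.

**Corollary 3.** If $\mathcal F$ excludes a spider forest and satisfies (Z), then Zhang's conclusion holds with $|S_i|=n/r+O(1)$ for all $i$.

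Three natural strengthenings of our theorems are false.

**Proposition 4.**

(i) For every $r\ge2$ and every graph $M$ that is not a linear forest, the conclusion of Theorem 2(a) fails for some family excluding $M$.

(ii) For every $r\ge2$, some family excluding $P_5$ has, for every $c$, arbitrarily large extremal graphs outside $\mathbb D(n,r,c)$.

(iii) Some family with $r=2$ excludes a double star, and yet, for every $c$, no sufficiently large extremal graph has a $c$-skeleton.

Fang, Tait and Zhai [4] asked for the largest constant $c(r)$ such that, for every $\varepsilon>0$, the bound $\mathrm{ex}(n,\mathcal F)\le e(T(n,r))+(c(r)-\varepsilon)n$ forces $\mathrm{SPEX}\subseteq\mathrm{EX}$ for large $n$. They proved $c(r)\ge1/(2r)$. Byrne [1] determined $c(r)$ for $r\ge3$, proved $c(2)\le1/3$, and conjectured that $c(2)=1/3$. The next result disproves this conjecture.

**Theorem 5.** There is a finite family with $r=2$ and $\mathrm{ex}(n,\mathcal F)=n^2/4+n/4+O(1)$ such that $\mathrm{SPEX}(n,\mathcal F)\cap\mathrm{EX}(n,\mathcal F)=\emptyset$ for all large $n$ divisible by $4$. Hence $c(2)=1/4$.

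The main tool for Theorems 1 and 2 is an exact exchange identity (Lemma 7), a spectral form of Zykov symmetrization for subgraphs of different orders. Symmetric subgraphs, and the idea of moving part of a forbidden copy onto a symmetric subgraph, come from Simonovits [7]. Related replacement arguments appear in [1, 9, 10]. We do not treat the chromatic side conditions allowed in [7].

## 2. Coarse structure

We use Nikiforov's stability theorem [6], in the form of [10, Corollary 2.5]. It says that for every $\varepsilon>0$ there is $\delta>0$ such that every large $\mathcal F$-free graph with spectral radius greater than $(\alpha-\delta)n$ differs from a copy of $T(n,r)$ in at most $\varepsilon n^2$ pairs. We also use the standard fact that an $r$-partite graph has spectral radius at most $\alpha n$.

Write $\rho=\mathrm{spex}(n,\mathcal F)$. If $G'$ is $\mathcal F$-free of order $n$, then $\rho I-A(G')$ is positive semidefinite. Thus
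$$y^{\mathsf T}(A(G')-\rho I)y\le0,\quad\text{with equality only if }A(G')y=\rho y.\tag{1}$$
For a vector $x$ and a vertex set $U$, put $x(U)=\sum_{u\in U}x_u$.

The next lemma holds for every $\mathcal F$. It is essentially known (compare [10, Lemmas 1.3 and 4.1–4.3]), and we include a proof.

**Lemma 6.** There is a constant $w$ such that every sufficiently large extremal graph $G$ is connected and has the following properties. Here $x$ is its Perron vector with maximum entry $1$, and $\mu$ is the mean entry.

(a) We have $\rho=\alpha n+o(n)$ and, uniformly in $v$,
$$d(v)\ge\alpha n-o(n),\qquad x_v=\frac{\mu\, d(v)}{\alpha n}+o(1),\qquad x_v\ge\frac13 .$$

(b) There is a partition $W,V_1,\dots,V_r$ of $V(G)$ with $|W|\le w$ and $|V_i|=n/r+o(n)$. The neighbourhood of each vertex of $W$ contains $K_r(t)$. Any set of at most $t$ vertices of $Y_i:=\bigcup_{j\ne i}V_j$ has more than $t$ common neighbours in $V_i$.

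(c) $\rho x_u\ge x(Y_i\setminus\{u\})$ for all $u$ and $i$.

(d) No $G[V_i]$ contains a graph excluded by $\mathcal F$.

*Proof.* For now let $x$ be any nonnegative $\rho$-eigenvector with maximum entry $1$. Call a set $Y$ *safe* if each of its subsets of size at most $t$ has more than $t$ common neighbours in $G$. We claim that
$$\rho x_u\ge x(Y\setminus\{u\})\quad\text{for every safe }Y\text{ and every vertex }u.\tag{2}$$
Form $G'$ by changing the neighbourhood of $u$ to $Y\setminus\{u\}$. It is $\mathcal F$-free, since in a forbidden copy we could replace $u$ by an unused common neighbour of its neighbours. If (2) failed, then
$$x^{\mathsf T}(A(G')-\rho I)x=2x_u\big(x(Y\setminus\{u\})-\rho x_u\big)\ge0 .$$
By (1), $A(G')x=\rho x$. Coordinate $u$ then gives equality in (2), a contradiction.

(a) We have $\rho\ge\rho(T(n,r))\ge\alpha n-1$. By stability, $G$ differs from a Turán graph with parts $U_1,\dots,U_r$ in at most $\varepsilon^2n^2$ pairs, where $\varepsilon=\varepsilon(n)\to0$. Bounding the perturbation by its Frobenius norm gives $\rho=\alpha n+o(n)$.

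Call a vertex *typical* if it lies in at most $\varepsilon n$ of these pairs. All but at most $2\varepsilon n$ vertices are typical, and the typical vertices outside $U_i$ form a safe set. Averaging (2) over $i$ gives $\rho x_u\ge\alpha\mu n-o(n)$. Hence $x_u\ge\mu-o(1)$ for all $u$.

The eigenvalue equation at a maximum entry gives $\mu n\ge\rho$, so $x_u\ge\alpha-o(1)\ge1/3$. As $x$ was arbitrary, $G$ is connected. Since $\mu$ is the mean entry, $\sum_u|x_u-\mu|=o(n)$. Therefore $\rho x_v=\mu d(v)+o(n)$, and the rest of (a) follows.

(b) Put $\theta=1/(2rt)$. Let $W$ consist of the vertices with at least $\theta n$ neighbours in every $U_i$. Choosing typical vertices greedily, we find at least $(\theta n/2)^{rt}$ labelled copies of $K_r(t)$ in the neighbourhood of each vertex of $W$. Each copy lies in fewer than $t$ neighbourhoods, since $K_{r+1}(t)\not\subseteq G$. So $|W|\le w:=t(2/\theta)^{rt}$.

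Put each remaining vertex into some $V_i$ for which it has fewer than $\theta n$ neighbours in $U_i$. Typical vertices of $U_i$ must go to $V_i$, so $|V_i\triangle U_i|=o(n)$. By the degree bound in (a), a vertex of $V_j$ has at most $\theta n+o(n)$ non-neighbours in $Y_j$. Thus any $t$ vertices of $Y_i$ have at least $n/(2r)-o(n)$ common neighbours in $V_i$.

(c) By (b), $Y_i$ is safe, so (2) applies.

(d) Suppose $M\subseteq G[V_i]$ and $F\subseteq(M\cup\overline{K_m})\vee K_{r-1}(m)$ with $F\in\mathcal F$. Embed the part of $F$ lying in $M\cup\overline{K_m}$ into $V_i$. By (b), the other $r-1$ independent sets can be embedded in the other parts one vertex at a time. This gives $F\subseteq G$, a contradiction. ∎

From now on all extremal graphs are large enough for Lemma 6, and each comes with a fixed partition as in (b). For $v\in V_i$, let $d^+(v)$ be its number of neighbours in $V_i$, and let $d^-(v)$ be its number of non-neighbours in $Y_i$. By (a) and (c),
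$$x(Y_i)\le\rho x_v\le x(Y_i)-d^-(v)/3+d^+(v)+w .$$
Hence
$$d^-(v)\le3\big(d^+(v)+w\big).\tag{3}$$
Also, since $G$ is connected, adding any edge increases its spectral radius and so creates a member of $\mathcal F$.

## 3. Flowers

A **flower** in $G$ is a family of disjoint nonempty vertex sets, called *petals*, such that:

- there are no edges between distinct petals;
- any two petals are isomorphic over the set of all vertices outside the flower.

A subfamily of a flower is a flower, and permuting the petals gives automorphisms of $G$. To *add a petal* is to add a new copy of a petal with the same outside adjacencies. Adding petals to a flower with at least $t$ petals preserves $\mathcal F$-freeness, because a forbidden copy meets at most $t$ petals.

**Lemma 7 (exchange).** Let $\mathcal P,\mathcal Q$ be vertex-disjoint flowers in an extremal graph $G$, with no edges between them. Suppose their petals have sizes $p$ and $q$, respectively, and each flower has at least $t+p+q$ petals. Form $G'$ by deleting $q$ petals of $\mathcal P$ and adding $p$ petals to $\mathcal Q$. Then $G'$ is extremal. Moreover, for $P\in\mathcal P$, $Q\in\mathcal Q$ and every vertex $v$ outside both flowers,
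$$q\,x(N(v)\cap P)=p\,x(N(v)\cap Q).\tag{4}$$
In particular, $v$ has a neighbour in $P$ if and only if it has one in $Q$.

*Proof.* The Perron vector is invariant under automorphisms, so it agrees on corresponding vertices of the petals of a flower. For a petal $R$ put
$$\phi(R)=2\sum_{\substack{uv\in E(G)\\ \{u,v\}\cap R\ne\emptyset}}x_ux_v-\rho\sum_{u\in R}x_u^2 .$$
Define $x'$ on $G'$ by keeping the old entries and copying the entries of $Q$ to the new petals. No edge joins two petals, and $x^{\mathsf T}(A(G)-\rho I)x=0$. Therefore
$$x'^{\mathsf T}(A(G')-\rho I)x'=p\,\phi(Q)-q\,\phi(P).$$
The graph $G'$ is $\mathcal F$-free of order $n$, so this quantity is at most $0$ by (1). Interchanging the roles of the two flowers shows that its negative is also at most $0$. So it vanishes, and (1) gives $A(G')x'=\rho x'$. Thus $G'$ is extremal. Comparing the eigenvalue equations at $v$ in $G$ and in $G'$ gives (4). ∎

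The next two lemmas concern sequences indexed by $k$. A sequence of sets is *bounded* if their sizes are bounded independently of $k$. We suppress $k$ in the proofs.

**Lemma 8.** Let $M$ be a spider forest. Let $H_k$ be an $M$-free graph with at least $k$ vertices of degree at least $k$, and let $X_k\subseteq V(H_k)$ be bounded. Along a subsequence, there are an integer $q$ and bounded sets $Z_k\supseteq X_k$ such that the number of $q$-vertex components of $H_k-Z_k$ with a neighbour in $Z_k\setminus X_k$ tends to infinity.

*Proof.* Put $\ell=|M|$, and let $T$ be the spider with $\ell$ legs of length $\ell$. Then $M\subseteq\ell T$. Let $Z$ consist of $X$ and the vertices of a maximal family of disjoint copies of $T$ in $H-X$. Then $Z$ is bounded, $H-Z$ is $T$-free, and $H-Z$ has a vertex $v$ whose degree tends to infinity.

Take a maximal family of disjoint $\ell$-vertex paths in $H-Z-v$ that start at neighbours of $v$. There are fewer than $\ell$ of them. Add these paths and $v$ to $Z$. In a connected graph containing $P_{2\ell}$, every vertex starts an $\ell$-vertex path. So the components of $H-Z$ that contain a neighbour of $v$ are $P_{2\ell}$-free. Hence the following statement holds for $h=2\ell$:

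> Along a subsequence there are a bounded set $Z\supseteq X$ and a collection of $P_h$-free components of $H-Z$, each with a neighbour in $Z\setminus X$, whose total order tends to infinity.

Take the least $h$ for which it holds. If the components in the collection have bounded order, the lemma follows by the pigeonhole principle.

Otherwise, along a subsequence, the collection has a member $K$ with $|K|\to\infty$. Add a longest path of $K$ to $Z$. Each component of the rest of $K$ has a neighbour on this path. Each is also $P_{h-1}$-free, since any two longest paths in a connected graph meet. This contradicts the minimality of $h$. ∎

**Lemma 9.** Let $G_k$ be extremal graphs, let $Z_k\subseteq V_1$ be bounded, and fix $q$. Let $\mathcal C_k$ be a family of $q$-vertex components of $G_k[V_1]-Z_k$ with $|\mathcal C_k|\to\infty$. Then $\mathcal C_k$ contains a flower of $G_k$ whose number of petals tends to infinity.

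*Proof.* For $Q\in\mathcal C$, let $B(Q)$ be the set of vertices of $Y_1$ that have a non-neighbour in $Q$. Vertices of $Q$ have $d^+\le q+|Z|$, so $B(Q)$ is bounded by (3).

By the Erdős–Rado sunflower lemma [2], every sufficiently long list of sets of bounded size has a long sublist whose pairwise intersections are all equal. So, keeping $|\mathcal C|\to\infty$, we may assume that $B(Q)\cap B(Q')=B$ for all distinct $Q,Q'\in\mathcal C$. The set $R=W\cup Z\cup B$ is bounded. By the pigeonhole principle, we may also assume that the members of $\mathcal C$ are pairwise isomorphic over $R$.

Suppose that some $Q\in\mathcal C$ has a vertex $v\in B(Q)\setminus B$. Choose $u\in Q$ not adjacent to $v$, and let $F$ be a forbidden copy in $G+uv$. The sets $Q'\cup(B(Q')\setminus B)$, for $Q'\in\mathcal C$, are pairwise disjoint. So for large $k$ one of them misses $V(F)$.

Move $V(F)\cap Q$ into this $Q'$ by an isomorphism over $R$. Edges of $F$ inside $Q$, or from $Q$ to $R$, are mapped to edges of $G$. Every other edge of $F$ leaving $Q$, including $uv$, ends in $(V(F)\cap Y_1)\setminus B$. These vertices are adjacent to all of $Q'$. We obtain a forbidden copy in $G$, a contradiction.

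Thus every $Q\in\mathcal C$ is completely joined to $Y_1\setminus B$. It has no neighbours in $V_1\setminus(Z\cup Q)$, so $\mathcal C$ is a flower. ∎

## 4. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.*

**Step 1: there is a constant $\Delta$ such that each $V_i$ has fewer than $\Delta$ vertices with $d^+\ge\Delta$.**

Suppose not. After relabelling parts, there are extremal graphs $G_k$ such that $H=G_k[V_1]$ has at least $k$ vertices of degree at least $k$. By Lemma 6(d), $H$ does not contain the excluded spider forest.

Apply Lemma 8 with $X=\emptyset$, and then Lemma 9. Along a subsequence we obtain a bounded set $Z$ and a flower $\mathcal P$ whose petals are components of $H-Z$.

Apply both lemmas again, now with $X=Z$. Along a further subsequence we obtain a bounded set $Z'\supseteq Z$ and a flower $\mathcal Q$ whose petals are components of $H-Z'$ with a neighbour in $Z'\setminus Z$. In both flowers the petal size is fixed and the number of petals tends to infinity.

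Discard the boundedly many petals of $\mathcal P$ that meet $Z'$. The remaining ones are components of $H-Z'$ with no neighbour in $Z'\setminus Z$. They therefore differ from the petals of $\mathcal Q$, so the two flowers are disjoint and have no edges between them. Some vertex of $Z'\setminus Z$ has a neighbour in a petal of $\mathcal Q$ and none in a petal of $\mathcal P$. For large $k$ this contradicts Lemma 7.

**Step 2: deleting boundedly many vertices leaves a join.**

Let $R$ consist of $W$ and all vertices with $d^+\ge\Delta$. Then $|R|=O(1)$. By (3), both $d^+$ and $d^-$ are at most $D:=3(\Delta+w)$ outside $R$.

A *piece* is a set of at most $t$ vertices of some $V_i\setminus R$ that induces a connected graph. Two pieces have the same *type* if they lie in the same $V_i$ and are isomorphic over $R$. There are $O(1)$ types. Call a type *rare* if it does not have $t(D+1)+1$ pairwise disjoint pieces.

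Let $S$ be the union of $R$ and all pieces of rare type. Each such piece meets a fixed maximal disjoint family of its type. So it lies within distance $t$ of that family in $G[V_i\setminus R]$, a graph of maximum degree at most $D$. Hence $|S|=O(1)$.

Suppose $u\in V_i\setminus S$ and $v\in Y_i\setminus S$ are not adjacent. Let $F$ be a forbidden copy in $G+uv$. Let $Q$ be the component of $u$ in $G[(V(F)\cap V_i)\setminus R]$. It is a piece, and its type is not rare because $u\notin S$.

Put $L=(V(F)\cap Y_i)\setminus R$. At most $t(D+1)$ vertices of $V_i$ lie in $F$ or have a non-neighbour in $L$. So some piece $Q'$ of the same type as $Q$ avoids all these vertices. Every edge of $F$ leaving $Q$ ends in $R\cup L$. Replacing $Q$ by $Q'$ therefore gives a forbidden copy in $G$, a contradiction.

Thus $G-S=H_1\vee\dots\vee H_r$, where $H_i=G[V_i\setminus S]$ has maximum degree less than $\Delta$.

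**Step 3: the parts are balanced up to $O(1)$.**

Put $\sigma=x(V(G))$. For $v\in V_i\setminus S$ we have
$$\rho x_v=\sigma-x(V_i)+O(1).$$
Lemma 6(c) gives $\rho x_v\ge\sigma-x(V_j)-O(1)$ for every $j$. Hence $x(V_i)\le x(V_j)+O(1)$ for all $i,j$, and so $x(V_i)=\sigma/r+O(1)$.

It follows that $x_v=\xi+O(1/n)$ for all $v\notin S$, where $\xi=\alpha\sigma/\rho\ge1/2$. Summing over $V_i$ gives $\xi|V_i|=\sigma/r+O(1)$. So the sizes $|V_i|$ differ by $O(1)$, and $|H_i|=n/r+O(1)$. ∎

*Proof of Corollary 3.* By (Z), at most one $H_i$ contains $tK_2$. Since the degrees are bounded, we may assume that $H_2,\dots,H_r$ have $O(1)$ edges.

For $i\ge2$, classify the isolated vertices of $H_i$ by their neighbourhoods in $S$. Each class is a flower with one-vertex petals. By Lemma 7, at most one class has $t+2$ or more members. So one class contains all but $O(1)$ vertices of $H_i$. Let $S_i$ be the complement of its common neighbourhood. Then $V(H_i)\subseteq S_i\subseteq V(H_i)\cup S$.

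A vertex in two of the sets $S_2,\dots,S_r$ would have degree at most $n-2n/r+O(1)$, contrary to Lemma 6(a). So these sets are disjoint. Let $S_1$ consist of the remaining vertices. ∎

## 5. Proof of Theorem 2

**(a)** The graphs $H_i$ constructed above have bounded degree. By Lemma 6(d) they contain no long path, so their components have bounded order. Let $c_0$ be an integer for which (a) holds.

**(b)** Divide the components of each $H_i$ into isomorphism classes over $S$. There are $O(1)$ classes, and each is a flower. Call a class *large* if it has at least $t+2c_0$ members.

Fix one large class $\mathcal Q$ in each $H_i$. As long as $H_i$ has another large class $\mathcal P$, apply the exchange of Lemma 7 from $\mathcal P$ to $\mathcal Q$. Each exchange preserves extremality, the set $S$, the join structure and the orders $|H_i|$. When the process ends, each $H_i$ has exactly one large class. Moving the other $O(1)$ components into $S$ shows that the final graph $G^*$ lies in $\mathbb D(n,r,c_1)$, for an integer $c_1\ge c_0$ depending only on $\mathcal F$.

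It remains to show that an exchange preserves the number of edges. Let $P\in\mathcal P$ and $Q\in\mathcal Q$ have sizes $p$ and $q$. Vertices outside $S$ have degree $\alpha n+O(1)$, so their Perron entries are $\mu+o(1)$ by Lemma 6(a). Hence (4) gives
$$q\,|N(v)\cap P|=p\,|N(v)\cap Q|\tag{5}$$
for every $v$ outside both flowers, since the two sides are integers differing by $o(1)$. Taking $v$ in another $H_j$ in (4) also gives $q\,x(P)=p\,x(Q)$.

Summing the eigenvalue equation over $P$ gives
$$\rho\,x(P)=\sum_{v\notin P}|N(v)\cap P|\,x_v+2\mu\,e(G[P])+o(1),$$
and the same holds for $Q$. Multiply these two equations by $q$ and $p$, respectively, and subtract. We get $q\,e(G[P])-p\,e(G[Q])=o(1)$, so this integer is zero. Together with (5), this shows that the number of edges is unchanged.

**(c)** Put $c=c_1+c_1(c_0^2+c_0)$. Suppose some extremal graph lies outside $\mathbb D(n,r,c_1)$. The process in (b) then contains an exchange from an extremal graph $G'\notin\mathbb D(n,r,c_1)$ to an extremal graph $G''\in\mathbb D(n,r,c_1)$. We claim that $G'\in\mathbb D(n,r,c)$.

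Take a skeleton witnessing $G''\in\mathbb D(n,r,c_1)$, and fix a surviving petal $P_0$ of $\mathcal P$. Move into the exceptional set every block that meets $P_0$ or one of the $p$ new petals of $\mathcal Q$. This moves at most $c_1(c_0^2+c_0)$ vertices. The remaining blocks of each part are still isomorphic over the exceptional set.

Now $G'$ is obtained by replacing the new petals of $\mathcal Q$ with $q$ copies of $P_0$. Declare these copies exceptional. They attach to the remaining blocks exactly as $P_0$ does, which proves the claim.

So $\mathbb D(n,r,c)$ contains the two non-isomorphic extremal graphs $G'$ and $G''$. Consequently, if it contains only one extremal graph, then all extremal graphs lie in $\mathbb D(n,r,c_1)\subseteq\mathbb D(n,r,c)$, and (c) follows.

**(d)** A graph in $\mathbb D(n,r,c)$ is determined by $n$ and a *template* $T$. The template records the partitioned graph induced on $S$ and one block $Q_i$ of each $H_i$, together with the numbers $b_i=|H_i|-n/r$. There are finitely many templates.

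The graph $T(n)$ with template $T$ exists precisely when all the numbers $(n/r+b_i)/|Q_i|$ are positive integers. For large $n$ this depends only on $n$ modulo $N=r\cdot c!$. Once each part has at least $t$ blocks, whether $T(n)$ is $\mathcal F$-free does not depend on $n$. By (b), on each residue class $\mathrm{spex}(n,\mathcal F)$ is therefore the maximum of $\rho(T(n))$ over a fixed finite set of templates.

The singletons of $S$ and the classes of corresponding block vertices form an equitable partition of $T(n)$. Its quotient matrix has fixed size, and its entries are affine in $n$. Its largest real eigenvalue equals $\rho(T(n))$, and is a semialgebraic function of the real variable $n$ by the Tarski–Seidenberg theorem [5]. A semialgebraic function of one variable is eventually algebraic, and the difference of two such functions eventually has constant sign. So on each residue class a single template is optimal for all large $n$. ∎

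## 6. Examples

**Lemma 10.** Suppose $X_1\vee\dots\vee X_r\subseteq H_1\vee\dots\vee H_r$, where each $|X_i|\ge2r+1$ and each $H_j$ has maximum degree at most $2$. Then, after reordering, $X_i\subseteq H_i$ for all $i$.

*Proof.* Each $X_i$ has three vertices in some $H_{j(i)}$. No vertex of another $X_{i'}$ lies in $H_{j(i)}$, since it would have degree at least three there. So $j$ is a permutation, and $X_i$ lies entirely in $H_{j(i)}$. ∎

### Proof of Proposition 4(i) and (ii)

For a graph $M$ with at least one edge, put $M^*=(M\cup\overline{K_{2r+1}})\vee K_{r-1}(2r+1)$. Let $\mathcal F=\{K_{1,3}^*,M^*\}$.

In an extremal graph we have $W=\emptyset$, because $K_{1,3}^*\subseteq K_1\vee K_r(t)$. By Lemma 6(d), each $G[V_i]$ has maximum degree at most $2$. Hence $\rho\le\alpha n+2$.

Conversely, any join of $r$ graphs $H_i$ that are $2$-regular, $M$-free and of order $n/r$ is $\mathcal F$-free by Lemma 10. It is $(\alpha n+2)$-regular, so it is extremal. After deleting a bounded set $S$, the complement of each $H_i-S$ is connected. So the factors of any skeleton must be the graphs $H_i-S$.

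For (i), take $H_i=C_{n/r}$, which is $M$-free for large $n$. For (ii), take $M=P_5$, $n=24jr$ and $H_i=4jC_3\cup3jC_4$. ∎

### Proof of Proposition 4(iii)

Call a vertex *heavy* if its neighbourhood contains $K_{30,30}$. Let $\mathcal F$ consist of $K_{5,5,5}$ and all graphs of order at most $122$ with two adjacent heavy vertices. A graph is $\mathcal F$-free exactly when it has no $K_{5,5,5}$ and its heavy vertices are independent. Here $r=2$, and $\mathcal F$ excludes the double star with $30$ leaves at each centre.

*Lower bound.* Take a prime $p$ with $n^{1/3}\le p\le3n^{1/3}$. Split $n$ vertices as equally as possible into halves $A_i\cup B_i$, $i=1,2$. Here $A_i$ is a copy of $\{1,\dots,27\}\times\mathbb F_p$, and $B_i$ is a set of distinct polynomials of degree at most two over $\mathbb F_p$. Join each $f\in B_i$ to the $27$ points $(j,f(j))\in A_i$. Add all edges between the halves, except those between $A_1$ and $A_2$.

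Each half is $K_{3,3}$-free, since two of the polynomials agree at no more than two points. In a $K_{5,5,5}$, two classes would each have three vertices in the same half, so there is no $K_{5,5,5}$. A vertex of $B_i$ has only $27$ neighbours in its own half. If it were heavy, the other half would contain $K_{3,3}$. So all heavy vertices lie in the independent set $A_1\cup A_2$.

The graph is thus $\mathcal F$-free, and it has $n^2/4+27n-O(n^{2/3})$ edges. Therefore
$$\rho\ge n/2+54-o(1).\tag{6}$$

*Upper bound.* Suppose that, for some fixed $c$, arbitrarily large extremal graphs have a $c$-skeleton $G-S=H_1\vee H_2$. A vertex of degree at least $30$ in $H_i$ is heavy. So one factor, say $H_2$, has maximum degree below $30$, and every edge of $H_1$ has an end of degree below $30$ in $H_1$. Thus
$$e(H_1)+e(H_2)\le22.5\,n+O(1).$$
Put $\delta_v=d(v)-n/2$. It follows that $\sum_v|\delta_v|=O(n)$.

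We claim that every bounded set $R$ satisfies
$$\sum_{v\in R}\delta_v\le2n+O(1).\tag{7}$$
Classify the vertices of each $H_i-R$ by their neighbourhoods in $R$, and discard classes with fewer than five members. From the rest form $n/2-O(1)$ disjoint pairs, each with one vertex in $H_1$ and one in $H_2$. Since $G$ has no $K_{5,5,5}$, a pair has at most four common neighbours in $R$. It therefore sends at most $|R|+4$ edges to $R$, and (7) follows.

Taking $R=S$ in (7) gives $e(G)\le n^2/4+24.5\,n+O(1)$. Hence $\sum_v\delta_v\le49n+O(1)$.

For fixed $\varepsilon>0$, the set $\{v:|\delta_v|>\varepsilon n\}$ is bounded, and $0<\delta_v\le n/2$ on it by Lemma 6(a). Applying (7) to this set and letting $\varepsilon\to0$ gives $\sum_v\delta_v^2\le n^2+o(n^2)$.

Finally, sum the eigenvalue equation over all vertices and use Lemma 6(a):
$$(\rho-n/2)\mu n=\sum_v\delta_vx_v=\mu\sum_v\Big(\delta_v+\frac{2\delta_v^2}{n}\Big)+o(n)\le51\mu n+o(n).$$
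This contradicts (6). ∎

### Proof of Theorem 5

Call a graph *thin* if all its components have at most two vertices, except possibly one with three. Subgraphs of thin graphs are thin. A non-thin graph of order at least six has a non-thin subgraph of order six.

Let $\mathcal F$ consist of all graphs $X_1\vee X_2$ with $|X_1|=|X_2|=6$ such that $X_1$ is not thin, or both $X_1$ and $X_2$ have an edge. Then $r=2$. By Lemma 10, $H\vee\overline{K_b}$ is $\mathcal F$-free for every thin $H$. Hence
$$\mathrm{ex}(n,\mathcal F)\ge n^2/4+n/4-O(1),\qquad \rho\ge n/2+1/2-o(1).$$

Let $G$ be extremal. Since $K_1\vee K_2(t)$ contains a member of $\mathcal F$, we have $W=\emptyset$. Both graphs $G[V_i]$ are thin by Lemma 6(d), so $d^-$ is bounded by (3). Since $1/3\le x_v\le1$, the Rayleigh quotient gives
$$\rho\le \frac n2+\frac{18}{n}\big(e(G[V_1])+e(G[V_2])\big).$$
So we may assume that $G[V_1]$ has $\Omega(n)$ disjoint edges. Any six vertices of $V_2$ are completely joined to three of these edges. Therefore $V_2$ is independent.

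By maximality, $G=H\vee\overline{K_b}$, where $H$ consists of $\tau\le1$ triangles, $s\le1$ isolated vertices, and a matching. Put $a=|H|$. A vertex in a component $K_j$ of $H$ has Perron entry $x(V_2)/(\rho-j+1)$. Substituting in $\rho\,x(V_2)=b\,x(V_1)$ gives
$$\rho(\rho-1)=ab+\frac{3\tau b}{\rho-2}-\frac{sb}{\rho}=ab+3\tau-s+o(1).\tag{8}$$
In particular, $\rho\le n/2+1/2+O(1/n)$. Since $\mathrm{ex}(n,\mathcal F)\le n\rho/2$, we get $\mathrm{ex}(n,\mathcal F)=n^2/4+n/4+O(1)$.

Now let $n=2m$ with $m$ even, and put
$$G_0=\Big(K_3\cup\tfrac{m-4}{2}K_2\Big)\vee\overline{K_{m+1}},\qquad\lambda=\rho(G_0).$$
Then $e(G_0)=m^2+m/2$, and $m<\lambda\le\rho<m+1$. The same calculation gives
$$\lambda(\lambda-1)=m^2-1+\frac{3(m+1)}{\lambda-2}=m^2+2+o(1).$$
Comparing with (8), we get $ab+3\tau-s\ge m^2+2$. This forces $\tau=1$ and, by parity,
$$(a,b,s)\in\{(m-1,m+1,0),\ (m+1,m-1,0),\ (m,m,1)\}.$$
In the last two cases, the exact equation in (8) gives
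$$\rho(\rho-1)\le m^2-1+\frac{3m}{\lambda-2}+\frac1{m+1}<\lambda(\lambda-1),$$
which is impossible. So $G_0$ is the unique graph in $\mathrm{SPEX}(n,\mathcal F)$.

However, $\big(K_3\cup\frac{m-2}{2}K_2\big)\vee\overline{K_{m-1}}$ is $\mathcal F$-free and has $e(G_0)+1$ edges. Thus $G_0\notin\mathrm{EX}(n,\mathcal F)$. This proves $c(2)\le1/4$, and the lower bound of [4] gives equality. ∎
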